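\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bai}{\mathcal{N}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MI}{MI}

\begin{document}

\title{The range of the dimension partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which families of gauge functions have the form $\{h:H^h(E)>0\}$. We prove that every level of the Borel hierarchy produces new families, and that analytic sets produce families which no Borel set does. We also prove that it is a $\bS^1_2$-complete problem to decide whether an $F_\sigma$ family comes from a Cantor set. These results answer questions of Slaman.
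\end{abstract}

\maketitle

\section{Introduction}

The size of a set $E\subseteq\R$ is recorded much more faithfully by its generalized Hausdorff and packing measures than by its dimensions. Cabrelli, Hare and Molter \cite{CHM} organized this information into the \emph{dimension partition} of $E$, which sorts the dimension functions $h$ according to whether each of $H^h(E)$ and $P^h(E)$ is zero, positive and finite, or infinite. We are concerned with the values that this invariant can take. It will be enough to look at the following part of it.

\begin{definition}
The \emph{gauge profile} of a set $E$ is the family
\[
I(E)=\{h: h\text{ is a gauge function and }H^h(E)>0\}.
\]
\end{definition}

For the Cantor sets $C_a$ associated with monotone gap sequences, which go back to Besicovitch and Taylor \cite{BT}, the situation is fully understood. By \cite{GMS} and \cite{CHM}, the profile of $C_a$ consists of the gauges that dominate a multiple of one function $h_a$, and this function determines the whole dimension partition. See \cite{ACM} for a recent survey. Profiles have also been computed for some sets that are not closed: the Liouville numbers by Olsen and Renfro \cite{OR}, and sets of generic reals and of reals of given effective dimension by Miao \cite{M1,M2}.

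Slaman \cite[Problem 1]{Sl} posed four questions about the map $E\mapsto I(E)$ in general. Is its range as large as the power set of $\R$? Is the set of $\bS^0_2$ formulas that define the profile of a closed set $\bS^1_2$-complete? Is the statement that the Borel hierarchy is proper with respect to profiles independent of ZFC? Is it consistent that every set of positive $H^h$-measure has a subset of finite positive measure? It is noted there that the first answer seems to be positive under GCH, and that the set in the second question is $\bP^1_1$-hard.

We prove, in ZFC, that the hierarchy is proper at every level (Theorem \ref{hierarchy}). For each countable ordinal $\xi\geq1$ there is a $\bP^0_\xi$ subset of $\R$ whose profile, and hence whose dimension partition, is not that of any $\bS^0_\xi$ set in any $\R^d$. This is sharp, since $\bS^0_{\xi+1}$ subsets of $\R$ have the same profiles as $\bP^0_\xi$ subsets. There is also an analytic set whose profile is not that of a Borel set. By contrast, for countably many gauges at a time, any set can be replaced by a $G_\delta$ set with the same Hausdorff measures.

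We then prove that the set in the second question is $\bS^1_2$-complete (Theorem \ref{main} and Corollary \ref{complete}). Thus no Borel, analytic, co-analytic or even $\bP^1_2$ condition singles out the $F_\sigma$ families that are profiles of Cantor sets. Our construction also gives a positive answer to the first question. The answer to the fourth is negative, by a theorem of Zindulka (Remark \ref{fourth}).

It is easy to code information into the profile of a set that we construct. The difficulty is that another set with the same profile need not resemble it. In both theorems we show that, unless the other set is as economical as ours, it carries a measure from which one can read off a gauge outside the profile. The removal of small open sets in Section \ref{sec-borel} is a familiar device, used for instance by Solecki \cite{So}. In Section \ref{sec-cantor} we bound a branch of a tree by a sparse sequence of stages. This was suggested by the use of non-dominating sets by Todor\v{c}evi\'c and Vidny\'anszky \cite{TV}.

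\section{Gauge Functions and Measures}

A \emph{gauge function} is a continuous, non-decreasing function $h:(0,1]\to(0,\infty)$ with $h(0^+)=0$, and $H^h$ is the corresponding Hausdorff measure \cite{Rog}. The \emph{dimension functions} of \cite{CHM} are the strictly increasing, doubling gauges. A \emph{Cantor set} is a non-empty compact perfect subset of $\R$ of Lebesgue measure zero. We refer to \cite{Ke} for descriptive set theory and write $\Bai=\N^\N$.

Only the values $h(2^{-n})$ affect which sets are null. From now on we identify a gauge with this non-increasing null sequence, and we \emph{write $h(n)$ in place of $h(2^{-n})$}.

Let $\Omega_d=(\{0,1\}^d)^\N$, and let $\pi:\Omega_d\to[0,1]^d$ be given by binary expansion. The cylinder $[v]$ of a word $v$ of length $|v|=n$ is a \emph{cube of level $n$}. For $A\subseteq\Omega_d$ put
\[
M^h_m(A)=\inf\Big\{\sum_i h(|v_i|): A\subseteq\bigcup_i[v_i],\ |v_i|\geq m\Big\},
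\]
and let $M^h=M^h_0$ and $\overline M{}^h=\sup_mM^h_m$. Then $\overline M{}^h$ is a Borel measure with the same null sets as $M^h$. We write $I(A)=\{h:M^h(A)>0\}$.

A set of diameter between $2^{-n}$ and $2^{-n+1}$ meets boundedly many dyadic cubes of side $2^{-n}$, and each of these is a union of boundedly many sets of diameter at most $2^{-n}$. It follows that $I(\pi A)=I(A)$, and that a set $E\subseteq\R^d$ has the same profile as $\bigcup_{z\in\mathbb Z^d}\pi^{-1}(E-z)$. The latter set is $\bS^0_\xi$, or analytic, if $E$ is. So we may work in $\Omega_d$.

For a probability measure $\mu$ on $\Omega_d$ let
\[
\varphi_\mu(n)=\max_{|v|=n}\mu[v].
\]
If $\mu$ is concentrated on $A$ and $\varphi_\mu\leq ch$, then $M^h(A)\geq1/c$. The converse is Frostman's lemma for analytic sets.

\begin{theorem}[{see \cite[Ch.~II]{Ca}, \cite[Ch.~2]{Rog}}]\label{frostman}
If $A\subseteq\Omega_d$ is analytic and $M^h(A)>0$, then there are a constant $c$ and a probability measure $\mu$ on a compact subset of $A$ with $\varphi_\mu\leq ch$.
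\end{theorem}

\begin{remark}
Every gauge that we use to distinguish two families has the form $\varphi_\mu$, and so satisfies $h(n+1)\geq2^{-d}h(n)$. Multiplying by $1+2^{-n}$ and interpolating, we get a dimension function with the same null sets. Hence all our results remain true if only dimension functions are allowed.
\end{remark}

\begin{lemma}\label{union}
A countable union of $\bP^0_\xi$ subsets of $\R$ has the profile of a $\bP^0_\xi$ subset of $\R$. A non-empty countable union of Cantor sets has the profile of a Cantor set.
\end{lemma}

\begin{proof}
We may assume that the sets are bounded and form an infinite sequence. Profiles are invariant under similarities, and the profile of a countable union is the union of the profiles. Put a similar copy of the $m$th set in $[2^{-2m-1},2^{-2m}]$, take the union, and add the point $0$.
\end{proof}

\section{Cantor sets associated to codes}

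\subsection{The Cantor sets $C_y$}

For $k\geq1$ let
\begin{equation}\label{param}
K_k=k2^{k+1},\quad \ell_k=k+2K_k+3,\quad N_k=2^k\ell_k,\quad r_k=K_kN_k^2\,2^{4K_k+8},
\end{equation}
and $W_k=\{0,\dots,N_k\}^{r_k}$. These particular values matter only in Lemma \ref{box}. We identify a word $\sigma\in\{0,1\}^k$ with an integer $0\leq\sigma<2^k$, and define a rounding map
\[
\rho_\sigma:W_k\to\{0,\dots,\ell_k\}^{r_k},\qquad \rho_\sigma(w)_j=\lfloor(w_j+\sigma)/2^k\rfloor .
\]
Two roundings of the same $w$ differ by at most $1$ in each coordinate.

Let $X_k=W_k\times\{0,1\}$, and let $\rho_\sigma$ act on $X_k$ through the first component, which we call the $W$-component. The space of \emph{codes} is $X=\prod_kX_k$. Elements $t$ of $X^k=X_1\times\dots\times X_k$ are called \emph{nodes}, and $[t]\subseteq X$ is the set of codes extending $t$. Put
\[
\gamma_k=\lceil\log_2|X_k|\rceil,\qquad\Gamma_k=2(\gamma_1+\dots+\gamma_k),\qquad L_k=k\Gamma_k,
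\]
so that $|X^k|\leq2^{\Gamma_k/2}$. Fix computable one-to-one representations of the elements of $X_k$, and of $\{0,\dots,\ell_k\}^{r_k}$, by binary words of length $\gamma_k$.

A \emph{window of size $\ell$ and height $a\in\{0,\dots,\ell\}$} is a block of $2\ell$ binary digits, in which the positions $\ell-a+1,\dots,2\ell-a$ are \emph{free} and the others hold $0$. Its \emph{midpoint} is its $\ell$th position. A window has $\ell$ free positions whatever its height, and $a$ of them occur up to the midpoint. The number of free positions in a given initial segment is a non-decreasing, $1$-Lipschitz function of $a$.

Given $y\in\{0,1\}^\N$, $\alpha\in X$ and $z\in\{0,1\}^\N$, we define $\Phi_y(\alpha,z)\in\Omega_1$ as a concatenation of \emph{stages}. Stage $k$ consists of the following parts, in this order:
\begin{enumerate}
\item the \emph{header}, which is the word representing $\rho_{y|k}(\alpha_k)$;
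\item $r_k$ windows of size $\ell_k$, whose heights are the coordinates of $\rho_{y|k}(\alpha_k)$;
\item the \emph{name}, which is the word representing $\alpha_k$;
\item for each $t\in X^k$, in lexicographic order, a window of size $L_k$, whose height is $0$ if $t=\alpha|k$ and $L_k$ otherwise.
\end{enumerate}
The free positions are filled in order with the digits of $z$. Observe that the header and name digits up to a given position determine the heights of all windows begun by that position.

The map $\Phi_y$ is continuous and one-to-one. For $S\subseteq X$ let
\[
C_y(S)=\Phi_y(S\times\{0,1\}^\N),\qquad C_y=C_y(X).
\]
Each point of $C_y$ has infinitely many zeros, so $\pi$ maps $C_y$ homeomorphically onto its image, which is a Cantor set. We write $C_0$ when $y$ is the zero sequence.

Let $n_k$ be the last position of part (2) of stage $k$, and $U_k$ the number of free positions up to $n_k$. For $t\in X^k$, let $m_t$ be the midpoint of the window of $t$ in part (4), and $b_t$ the number of free positions before that window. None of these numbers depends on $y$ or $\alpha$. Let $u_{y,\alpha}(n)$ be the number of free positions up to $n$. Since completed windows contribute equally,
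\begin{equation}\label{close}
|u_{y,\alpha}(n)-u_{y',\alpha}(n)|\leq1\quad\text{for all }y,y'.
\end{equation}
The gauge \emph{associated} to the code $\alpha$ is
\[
h_\alpha(n)=2^{-u_{0,\alpha}(n)}.
\]
For fixed $n$ it is locally constant in $\alpha$, and $h_\alpha(n_k)=2^{-U_k}$. Choosing the free digits by coin tossing and using (\ref{close}), we obtain
\begin{equation}\label{lower}
M^{h_\alpha}(C_y(\{\alpha\}))\geq1/2\quad\text{for all }y,\alpha .
\end{equation}

We also need some thicker sets. Let $F$ be a non-empty set of nodes of equal length, and let $\beta=(\beta_s)_{s\in F}$ with $\beta_s\in[s]$. Let $D_\beta$ be the set of sequences laid out as above, subject to these rules: the header, name and free digits are arbitrary; the windows in part (2) have height $\ell_k$; and the window of $t\in X^k$ has height $0$ if $t=\beta_s|k$ for some $s\in F$, and height $L_k$ otherwise. Put $D_F=\bigcup_\beta D_\beta$. Then $\pi D_F$ is also a Cantor set.

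\begin{definition}
A gauge $h$ \emph{isolates} a closed set $P\subseteq X$ if, for infinitely many $k$,
\begin{equation}\label{iso}
h(m_t)\leq k\,2^{-b_t-L_k}\quad\text{for all $t\in X^k$ with }[t]\cap P=\emptyset .
\end{equation}
\end{definition}

\begin{lemma}\label{null}
Suppose $h$ isolates $P$. Then $M^h(C_y(X\setminus P))=0$ for every $y$. Also, $M^h(D_F)=0$ whenever $[s]\cap P=\emptyset$ for some $s\in F$.
\end{lemma}

\begin{proof}
Let $[s]\cap P=\emptyset$, and let $k\geq|s|$ satisfy (\ref{iso}). For each $t\in X^k$ extending $s$, the set $C_y([t])$ meets $2^{b_t}$ cubes of level $m_t$. Hence $M^h(C_y([s]))\leq k|X^k|2^{-L_k}$.

If $s\in F$, group the tuples $\beta$ according to the first $k$ letters of their entries. There are at most $2^{\Gamma_k|F|}$ groups. The sets $D_\beta$ in one group together meet $2^{\Gamma_k+b_t}$ cubes of level $m_t$, where $t=\beta_s|k$. Hence $M^h(D_F)\leq k2^{\Gamma_k(|F|+1)-L_k}$.

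Both bounds tend to $0$ as $k\to\infty$, and $X\setminus P$ is a countable union of such sets $[s]$.
\end{proof}

Since $h_\alpha$ isolates $\{\alpha\}$, Lemma \ref{null} and (\ref{lower}) give the following.

\begin{corollary}\label{recover}
For every $S\subseteq X$, we have $h_\alpha\in I(C_0(S))$ if and only if $\alpha\in S$.
\end{corollary}

\subsection{Constructing gauges}\label{scheme}

Let $Y$ be a non-empty Polish space, with a complete metric, and let $f:Y\to X$ and $g:Y\to\Omega_d$ be continuous. We describe a way of producing gauges in $I(g(Y))$.

A \emph{weighted family} is a finite list of non-empty open sets $V\subseteq Y$, its \emph{members}, with positive weights $\omega_V$ of sum $1$. Members may overlap or be repeated. To \emph{refine} the family is to replace each member by finitely many non-empty open subsets, its \emph{successors}, which share its weight. To \emph{shrink} it is to give each member one successor, whose closure lies in that member and whose diameter is less than $1/i$, if this is the $i$th shrinking.

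Start with the family $\{Y\}$ and perform a sequence of refinements, infinitely many of which are shrinkings. The members form a finitely branching tree. The intersection along a branch is a single point, which depends continuously on the branch. These points form a compact set $Y_\infty$, and the weights induce a probability measure $\theta$ on it. At each step the members cover $Y_\infty$, each member meets $Y_\infty$, and $\theta=\sum\omega_V\theta_V$, where $\theta_V$ is a probability measure concentrated on $V$. The \emph{outcome} of the construction is the pair
\[
P=f(Y_\infty),\qquad h=\varphi_{g_*\theta}.
\]
If $h(n)\to0$, then $h$ is a gauge and $h\in I(g(Y))$.

We say that $Y$ is \emph{rich} if for every non-empty open $V\subseteq Y$ there is a code $\alpha_V$ with
\[
M^{h_{\alpha_V}}\big(g(V\cap f^{-1}(\alpha_V))\big)>0 .
\]

\begin{lemma}\label{steps}
Let a weighted family be given. The following conclusions about the outcome hold however the construction is continued.
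\begin{enumerate}
\item[(i)] If $Y$ is rich, then for every sufficiently large $k$ there is a refinement which ensures (\ref{iso}) for that $k$. All successors of a member $V$ in this refinement meet $f^{-1}(\alpha_V)$.
\item[(ii)] Suppose each member is replaced by at least $R$ successors of equal weight, which $g$ maps into distinct cubes of level $n$. Then $h(n)\leq1/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem \ref{frostman} there are probability measures $\mu_V$ concentrated on $g(V\cap f^{-1}(\alpha_V))$ such that $\varphi_{\mu_V}\leq kh_{\alpha_V}$ for all members $V$, once $k$ is large. Let $n$ be the last position of stage $k$. Replace $V$ by the sets
\[
V\cap f^{-1}[\alpha_V|k]\cap g^{-1}[v],\qquad |v|=n,\quad\mu_V[v]>0,
\]
with weights $\omega_V\mu_V[v]$. Then $g_*\theta$ agrees with $\sum\omega_V\mu_V$ on cubes of level at most $n$, and $P$ meets each $[\alpha_V|k]$. So if $t\in X^k$ and $[t]\cap P=\emptyset$, then $h_{\alpha_V}(m_t)=2^{-b_t-L_k}$ for all $V$, and (\ref{iso}) follows.

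(ii) A member $V$ contributes at most $\omega_V/R$ to the measure of any cube of level $n$.
\end{proof}

We call the refinement in (i) an \emph{isolating step}. In successive isolating steps we always take increasing values of $k$.

\section{Profiles of Borel Sets}\label{sec-borel}

Corollary \ref{recover} recovers $S$ from the profile of $C_0(S)$. We will show that this bounds the Borel class of $S$ by that of any set with the same profile. We begin with the case of finite measures.

\begin{lemma}\label{class}
Let $Z\subseteq X\times\Omega_d$ be closed, and suppose its sections satisfy $\overline M{}^{h_\alpha}(Z_\alpha)<\infty$ for all $\alpha$. If $B\subseteq\Omega_d$ is $\bS^0_\xi$, where $\xi\geq2$, then
\[
\psi_B(\alpha)=\overline M{}^{h_\alpha}(B\cap Z_\alpha)
\]
has the property that $\{\psi_B>c\}$ is $\bS^0_\xi$ for every real $c$.
\end{lemma}

\begin{proof}
Suppose first that $B$ is closed. A cover of $B\cap Z_\alpha$ by cubes has a finite subcover. For $\alpha'$ near $\alpha$, this subcover also covers $B\cap Z_{\alpha'}$, at the same cost. Thus $\alpha\mapsto M^{h_\alpha}_m(B\cap Z_\alpha)$ is upper semicontinuous, and taking the supremum over $m$ shows that $\{\psi_B>c\}$ is $F_\sigma$. Increasing unions give the case $\xi=2$.

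For $\xi>2$, write $B$ as an increasing union of sets $B'$, each in some class $\bP^0_{\xi'}$ with $2\leq\xi'<\xi$. As the measures are finite,
\[
\{\psi_{B'}>c\}=\bigcup_{c'\in\mathbb Q}\{\psi_{\Omega_d}>c+c'\}\cap\{\psi_{\Omega_d\setminus B'}\leq c'\}.
\]
By induction this set is $\bS^0_\xi$, and hence so is $\{\psi_B>c\}$.
\end{proof}

\begin{theorem}\label{rigid}
Let $B\subseteq\Omega_d$ be $\bS^0_\xi$, where $\xi\geq2$, and suppose $I(B)\subseteq I(C_0)$. Then $\{\alpha\in X:h_\alpha\in I(B)\}$ is $\bS^0_\xi$.
\end{theorem}

\begin{proof}
We may assume $B\neq\emptyset$, so that $B=g_0(\Bai)$ with $g_0$ continuous. On $Y_0=X\times\Bai$ put $f(\alpha,\zeta)=\alpha$ and $g(\alpha,\zeta)=g_0(\zeta)$.

Call $E\subseteq Y_0$ \emph{negligible} if $M^{h_\alpha}(g(E\cap f^{-1}(\alpha)))=0$ for every $\alpha$. Call $E$ \emph{thin} if there is a constant $G$ such that, for infinitely many $k$, each of the sets $g(E\cap f^{-1}[s])$, $s\in X^k$, meets at most $G2^{U_k}$ cubes of level $n_k$. Let $\mathcal I$ be the $\sigma$-ideal generated by the negligible sets and the thin sets. We claim that $Y_0\in\mathcal I$.

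Suppose not. Remove from $Y_0$ all the open sets that belong to $\mathcal I$, and let $Y$ be what remains. By second countability, $Y$ is a non-empty closed set, none of whose non-empty relatively open subsets is in $\mathcal I$. In particular $Y$ is rich.

We carry out the construction of Section \ref{scheme} in $Y$, in rounds. Round $i$ begins with a shrinking and an isolating step. Suppose there are now $q$ members. None is thin, so there is a single $k$ such that each member $V$ has a node $s_V\in X^k$ for which $g(V\cap f^{-1}[s_V])$ meets more than $iq2^{U_k}$ cubes of level $n_k$. End the round by replacing $V$ with the non-empty sets
\[
V\cap f^{-1}[s_V]\cap g^{-1}[v],\qquad|v|=n_k,
\]
with equal weights.

Let $(P,h)$ be the outcome. By Lemma \ref{steps}, $h$ isolates $P$, and round $i$ ensures that $h(n_k)\leq(iq2^{U_k})^{-1}$. Thus $h\in I(B)$. As $P\subseteq\bigcup_V[s_V]$, the set $C_0(P)$ meets at most $q2^{U_k}$ cubes of level $n_k$. Therefore $M^h(C_0(P))\leq1/i$ for every $i$. Together with Lemma \ref{null} this gives $h\notin I(C_0)$, a contradiction. The claim follows.

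Write $Y_0=\bigcup_{j\geq0}E_j$, where $E_0$ is negligible and the other sets are thin. For $j\geq1$ let $Z^j$ be the closure of $(f,g)(E_j)$ in $X\times\Omega_d$. A cube that meets $Z^j_\alpha$ also meets $g(E_j\cap f^{-1}[\alpha|k])$. Since $h_\alpha(n_k)=2^{-U_k}$, thinness gives $\overline M{}^{h_\alpha}(Z^j_\alpha)<\infty$ for all $\alpha$. For each $\alpha$ the sets $Z^j_\alpha$ cover $B$, apart from a subset of the $M^{h_\alpha}$-null set $g(E_0\cap f^{-1}(\alpha))$. Consequently
\[
h_\alpha\in I(B)\iff\overline M{}^{h_\alpha}(B\cap Z^j_\alpha)>0\text{ for some }j\geq1,
\]
and Lemma \ref{class} completes the proof.
\end{proof}

We can now answer the first and third of Slaman's questions.

\begin{theorem}\label{hierarchy}
Let $1\leq\xi<\omega_1$.
\begin{enumerate}
\item There is a $\bP^0_\xi$ subset of $\R$ whose profile is not that of any $\bS^0_\xi$ subset of any $\R^d$.
\item Every $\bS^0_{\xi+1}$ subset of $\R$ has the profile of a $\bP^0_\xi$ subset of $\R$.
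\item There is an analytic subset of $\R$ whose profile is not that of any Borel subset of any $\R^d$.
\item The subsets of $\R$ have exactly $2^{2^{\aleph_0}}$ different profiles.
\end{enumerate}
Statements (1), (3) and (4) also hold for dimension partitions.
\end{theorem}

\begin{proof}
(1) For $\xi=1$ take $\pi C_0$. Its profile is non-empty and $H^1(\pi C_0)=0$, whereas a non-empty open set has positive $H^1$-measure. For $\xi\geq2$ choose $S\subseteq X$ which is $\bP^0_\xi$ but not $\bS^0_\xi$. Then $\pi C_0(S)$ is $\bP^0_\xi$. If a $\bS^0_\xi$ set $B$ had the same profile, then $I(B)\subseteq I(C_0)$, and $S=\{\alpha:h_\alpha\in I(B)\}$ by Corollary \ref{recover}. This contradicts Theorem \ref{rigid}.

Statement (2) follows from Lemma \ref{union}. For (3), argue as in (1) with $S$ analytic and not Borel. For (4), note that $S\mapsto I(C_0(S))$ is one-to-one by Corollary \ref{recover}.
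\end{proof}

\begin{remark}\label{fourth}
Zindulka \cite{Zi} proved in ZFC that every analytic subset of $\R^d$ contains a universally null set of the same Hausdorff dimension. Let $E\subseteq\R$ be universally null and of dimension $1$, so that $H^{1/2}(E)>0$. If $A\subseteq E$ and $0<H^{1/2}(A)<\infty$, then $B\mapsto H^{1/2}(A\cap B)$ is a finite non-atomic Borel measure for which $E$ is not null. This is impossible, so the fourth question has a negative answer.
\end{remark}

\section{Profiles of Cantor Sets}\label{sec-cantor}

\subsection{The family associated to a tree}

Let $T$ be a tree on $\{0,1\}\times\N$. That is, $T$ is a set of pairs $(\sigma,\tau)$ of words of equal length, closed under taking initial segments. A \emph{witness} for $T$ is a sequence $y\in\{0,1\}^\N$ for which there is no $p\in\Bai$ with $(y|i,p|i)\in T$ for all $i$. By the normal form for $\bS^1_2$ sets, the trees that have a witness form a $\bS^1_2$-complete set.

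We say that $\sigma\in\{0,1\}^k$ \emph{cuts} a set $P\subseteq X$ if there are $\alpha,\alpha'\in P$ with
\[
\alpha|(k-1)=\alpha'|(k-1)\quad\text{and}\quad\rho_\sigma(\alpha_k)\neq\rho_\sigma(\alpha'_k).
\]
In that case $k$ is a \emph{cutting stage} of $P$.

\begin{definition}\label{good}
A set $P\subseteq X$ is \emph{good} if there is a finite or infinite sequence $k_1<k_2<\cdots$, containing all cutting stages of $P$, with the following property. Whenever $\sigma\in\{0,1\}^{k_i}$ cuts $P$, there is $\tau\in\N^i$ such that $(\sigma|i,\tau)\in T$ and $\tau_j\leq k_j$ for all $j\leq i$.
\end{definition}

Subsets of good sets are good. Passing to a subsequence of $(k_i)$ shortens the required words $\tau$ and relaxes their bounds. It is therefore enough to test the sequence of cutting stages itself.

The same definitions apply to a set $F\subseteq X^k$, using stages up to $k$. We call $F$ \emph{bad} if it is not good. This can be decided from finitely many entries of $T$. If $P\subseteq X$ is not good, then $\{\alpha|k:\alpha\in P\}$ is bad for some $k$. Conversely, if $F$ is bad and $P$ meets $[s]$ for all $s\in F$, then $P$ is not good.

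We associate to $T$ the family of gauges
\[
J_T=J_0\cup\bigcup_{F\text{ bad}}I(D_F),\qquad\text{where }J_0=\{h:\inf_yM^h(C_y)>0\}.
\]
By (\ref{lower}), $h_\alpha\in J_0$ for every $\alpha$.

\begin{lemma}\label{outside}
Suppose $h$ isolates a good closed set $P$, and $M^h(C_y(P))=0$ for some $y$. Then $h\notin J_T$.
\end{lemma}

\begin{proof}
Every bad $F$ contains a node $s$ with $[s]\cap P=\emptyset$. By Lemma \ref{null}, $M^h(D_F)=0$ for all such $F$, and $M^h(C_y)=0$.
\end{proof}

\begin{proposition}\label{positive}
If $y$ is a witness for $T$, then $J_T$ is the profile of the set $C_y\cup\bigcup_{F\text{ bad}}D_F$.
\end{proposition}

\begin{proof}
As $J_0\subseteq I(C_y)$, we need only show that $I(C_y)\subseteq J_T$. Let $h\in I(C_y)$, and take a probability measure $\mu$ on $C_y$ with $\varphi_\mu\leq ch$. Let $\tilde\mu$ be the corresponding measure on $X\times\{0,1\}^\N$, let $\nu$ be its marginal on $X$, and let $P=\supp\nu$.

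\emph{Case 1: $P$ is not good.} There is a bad $F$ with $\nu[s]>0$ for all $s\in F$. Since $\sum_k|X^k|2^{-\Gamma_k}<\infty$, the Borel--Cantelli lemma provides $\beta_s\in[s]$ such that $\nu[\beta_s|k]\geq2^{-\Gamma_k}$ for all large $k$. Let $u(n)$ be the number of header, name and free positions up to $n$ in the layout of $D_\beta$. We claim that $\varphi_\mu(n)\geq2^{-u(n)}$ for all large $n$.

If $n$ lies in the window of a node $t=\beta_s|k$, then $C_y([t])$ has measure at least $2^{-\Gamma_k}$ and meets $2^{u(n)-\Gamma_k}$ cubes of level $n$. For any other $n$, the window of $D_\beta$ containing $n$, if there is one, has maximal height. Since headers and names determine heights, the whole of $C_y$ then meets at most $2^{u(n)}$ cubes of level $n$. This proves the claim.

The coin-tossing measure on $D_\beta$ gives mass at most $2^{-u(n)}\leq c'h(n)$ to each cube of level $n$. Hence $h\in I(D_F)$.

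\emph{Case 2: $P$ is good.} Only finitely many of the words $y|k$ cut $P$. Otherwise the finitely branching tree of all $\tau$ with $(y||\tau|,\tau)\in T$ and $\tau_j\leq k_j$ would be infinite, and by K\"onig's lemma $y$ would not be a witness. After conditioning $\tilde\mu$ on a sufficiently long node and changing $c$, we may assume that no $y|k$ cuts $P$.

Fix any $y'$ and a position $n$, say in stage $k$. Suppose $(\alpha,z)$ and $(\alpha',z')$ lie in $P\times\{0,1\}^\N$ and their images under $\Phi_{y'}$ agree up to $n$. Their name digits up to $n$ agree, so $\alpha|(k-1)=\alpha'|(k-1)$. It follows that $\rho_{y|k}(\alpha_k)=\rho_{y|k}(\alpha'_k)$. Hence their images under $\Phi_y$ have the same headers, names and heights up to $n$. Also, $z$ and $z'$ share their first $u_{y',\alpha}(n)\geq u_{y,\alpha}(n)-1$ digits.

Thus the points of $P\times\{0,1\}^\N$ that $\Phi_{y'}$ sends into one cube of level $n$ are sent by $\Phi_y$ into at most two such cubes. The measure $\mu'=(\Phi_{y'})_*\tilde\mu$ therefore satisfies $\varphi_{\mu'}\leq2ch$. So $M^h(C_{y'})\geq1/(2c)$ for all $y'$, and $h\in J_0$.
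\end{proof}

\subsection{A lemma on boxes}

For the converse we must extract a witness from an arbitrary set with profile $J_T$. The next lemma will show that any such set has to make a choice comparable to the choice of a rounding map.

Fix $k$ and omit it from the notation in (\ref{param}). An \emph{edge} is a set $\{a,a+1\}$ with $0\leq a<N$. Its \emph{colour} is the unique $\sigma\in\{0,1\}^k$ for which $2^k$ divides $a+1+\sigma$. A \emph{box} is a subset of $W$ that is a product of edges and singletons. It \emph{has colour $\sigma$} if all its edges do. Notice that
\begin{equation}\label{const}
\rho_{\sigma'}\text{ is constant on a box of colour $\sigma$ whenever }\sigma'\neq\sigma .
\end{equation}

\begin{lemma}\label{box}
Let $\kappa_w$, $w\in W$, be probability measures on a finite set, and let $U\geq0$. Assume that
\begin{enumerate}
\item[(a)] each $\kappa_w$ gives mass at most $2^{k-U}$ to every point;
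\item[(b)] for every $j\leq r$ and every $w$ with $w_j=0$, there is a set $A_{w,j}$ such that $\kappa_w(A_{w,j})\geq1/2$, while $\kappa_{w'}(A_{w,j})\leq2^{k-\ell}$ for all $w'$ with $w'_j=N$.
\end{enumerate}
Then there is a box $Q$, having some colour $\sigma$, such that $\bigcup_{w\in Q}\supp\kappa_w$ has more than $2^{k+U}$ points.
\end{lemma}

\begin{proof}
We use standard facts about mutual information $\MI$, with logarithms to base $2$; see \cite{CT}. Suppose the conclusion is false. For a box $Q$, let $w$ be uniformly distributed on $Q$, and let $x$ have conditional distribution $\kappa_w$ given $w$.

If $Q$ has a colour, then the entropy of $x$ is at most $k+U$. By (a), its entropy given $w$ is at least $U-k$. So $\MI(w;x)\leq2k$. For a general box, group the non-constant coordinates by colour into independent vectors $w^\sigma$. The chain rule and independence give
\begin{equation}\label{info}
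\MI(w;x)\leq\sum_\sigma\MI\big(w^\sigma;x\mid (w^{\sigma'})_{\sigma'\neq\sigma}\big)\leq2^k\cdot2k=K .
\end{equation}

Now fix $j$, values $w_1,\dots,w_{j-1}$ and edges $e_{j+1},\dots,e_r$. For $0\leq a\leq N$, let $\Lambda_a$ be the average of $\kappa_w$ over the box
\[
Q_a=\{(w_1,\dots,w_{j-1},a)\}\times e_{j+1}\times\dots\times e_r .
\]
For the box $Q_0$, the event $x\in A_{w,j}$ has probability at least $1/2$. Let $\delta$ be its probability under the product of the marginals, that is, the average of $\Lambda_0(A_{w,j})$ over $w\in Q_0$. By (\ref{info}) and the data processing inequality, $K\geq\frac12\log(1/\delta)-1$. Hence some $w\in Q_0$ has $\Lambda_0(A_{w,j})\geq2^{-2K-2}$. On the other hand, $\Lambda_N(A_{w,j})\leq2^{k-\ell}=2^{-2K-3}$ by (b).

Write $\|\Lambda-\Lambda'\|=\max_A|\Lambda(A)-\Lambda'(A)|$. We have shown that $\|\Lambda_0-\Lambda_N\|\geq2^{-2K-3}$. By the triangle and Cauchy--Schwarz inequalities,
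\begin{equation}\label{tv}
\frac1N\sum_{a=0}^{N-1}\|\Lambda_a-\Lambda_{a+1}\|^2\geq N^{-2}2^{-4K-6}.
\end{equation}
For the box $Q_a\cup Q_{a+1}$, Pinsker's inequality gives $\MI(w_j;x)\geq\frac12\|\Lambda_a-\Lambda_{a+1}\|^2$.

Finally, choose edges $e_1,\dots,e_r$ independently and uniformly, and let $Q$ be their product. The edge $e_j$ is independent of $w_1,\dots,w_{j-1},e_{j+1},\dots,e_r$. So by (\ref{tv}), the average over $Q$ of $\MI(w_j;x\mid w_1,\dots,w_{j-1})$ is at least $N^{-2}2^{-4K-7}$. Summing over $j$, we find that the average of $\MI(w;x)$ is at least $rN^{-2}2^{-4K-7}=2K$. This contradicts (\ref{info}).
\end{proof}

\subsection{Recognizing profiles}

\begin{proposition}\label{negative}
Suppose $B\subseteq\Omega_d$ is analytic and
\[
\{h_\alpha:\alpha\in X\}\subseteq I(B)\subseteq J_T .
\]
Then $T$ has a witness.
\end{proposition}

\begin{proof}
Assume that $T$ has no witness. Write $B=g_0(\Bai)$ with $g_0$ continuous.

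\smallskip
\emph{Step 1: a continuous family of measures.} Consider the triples $(\alpha,\lambda,c)$ such that $\alpha\in X$, $c\in\N$, and $\lambda$ is a probability measure on $\Bai$ with
\begin{equation}\label{fro}
\lambda(g_0^{-1}[v])\leq c\,h_\alpha(|v|)\quad\text{for all }v.
\end{equation}
They form a closed subset of a Polish space. Every $\alpha$ occurs in such a triple, since the measure given by Theorem \ref{frostman} can be lifted by a universally measurable right inverse of $g_0$. The Jankov--von Neumann theorem \cite[18.1]{Ke} gives a Baire measurable choice of $(\lambda,c)$ as a function of $\alpha$, and this choice is continuous on a dense $G_\delta$ set \cite[8.38]{Ke}. We thus obtain a node $s_0$, a dense $G_\delta$ subset $X'$ of $[s_0]$, and a continuous family $(\lambda_\alpha)_{\alpha\in X'}$ satisfying (\ref{fro}) with one constant $c$.

Let
\[
Y=\{(\alpha,\zeta):\alpha\in X',\ \zeta\in\supp\lambda_\alpha\},\qquad f(\alpha,\zeta)=\alpha,\quad g(\alpha,\zeta)=g_0(\zeta).
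\]
The set $Y$ is $G_\delta$ in $X\times\Bai$, hence Polish. A \emph{cell} is a set $\langle s,O\rangle=Y\cap([s]\times O)$, where $s$ extends $s_0$, $O$ is clopen, and $\lambda_\alpha(O)$ is bounded away from $0$ for $\alpha\in X'\cap[s]$. Cells are non-empty, and by continuity they form a base for $Y$. If $\langle s,O\rangle$ is a cell and $s'$ extends $s$, then $\langle s',O\rangle$ is a cell. By (\ref{fro}), $Y$ is rich.

\smallskip
\emph{Step 2: the bound (\ref{fro}) is almost attained.} Let $\alpha\in X'$, and let $n$ be a position in stage $k=k(n)$. Call a cube $[v]$ of level $n$ \emph{$\alpha$-light} if $\lambda_\alpha(g_0^{-1}[v])<h_\alpha(n)/k$. Let $E_{\alpha,n}\subseteq\Bai$ be the preimage of the union of these cubes. We claim that
\begin{equation}\label{light}
\lambda_\alpha(E_{\alpha,n})\to0\quad\text{as }n\to\infty .
\end{equation}

If not, then along a subsequence the indicator functions of $E_{\alpha,n}$ converge weakly in $L^2(\lambda_\alpha)$ to a non-zero function $\psi\geq0$. Let $Y'\subseteq\Bai$ be the support of the measure $\psi\lambda_\alpha$. For every non-empty relatively open $V\subseteq Y'$, along this subsequence,
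\[
\lambda_\alpha(V\cap E_{\alpha,n})\to\int_V\psi\,d\lambda_\alpha=:2\delta_V>0 .
\]
Hence $g_0(V)$ meets at least $\delta_Vk(n)/h_\alpha(n)$ cubes of level $n$, for all large $n$ in the subsequence. Also $\lambda_\alpha(V)>0$, so $Y'$ is rich with respect to the constant map $\alpha$ and the map $g_0$.

Apply Section \ref{scheme} to $Y'$. Round $i$ consists of a shrinking, an isolating step, and a refinement as in Lemma \ref{steps}(ii) with $R=i/h_\alpha(n)$, for a sufficiently large $n$ in the subsequence. We obtain $h\in I(B)$ that isolates $\{\alpha\}$ and satisfies $\liminf h(n)/h_\alpha(n)=0$. Since $C_0(\{\alpha\})$ meets $1/h_\alpha(n)$ cubes of level $n$, it is $M^h$-null. Singletons are good, so $h\notin J_T$ by Lemma \ref{outside}. This contradiction proves (\ref{light}).

\smallskip
\emph{Step 3: configurations.} A \emph{$k$-configuration of colour $\sigma$} in an open set $V\subseteq Y$ consists of a node $t\in X^{k-1}$, a box $Q\subseteq W_k$ of colour $\sigma$, and codes $\alpha^w\in X'\cap[t^\frown(w,0)]$ for $w\in Q$, such that
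\[
\bigcup_{w\in Q}g\big(V\cap f^{-1}(\alpha^w)\big)\quad\text{meets more than $2^{k+U_k}$ cubes of level }n_k .
\]
We claim that every non-empty open $V$ has a $k$-configuration for all large $k$.

We may assume that $V=\langle s,O\rangle$, with $\lambda_\alpha(O)\geq\delta>0$ on $X'\cap[s]$. By (\ref{light}) and the Baire category theorem, there are an integer $m$ and an extension $s'$ of $s$ such that
\[
X''=\{\alpha\in X'\cap[s']:\lambda_\alpha(E_{\alpha,n})\leq\delta/2\text{ for all }n\geq m\}
\]
is dense in $[s']$. Take any $k>|s'|$ such that stage $k$ begins after position $m$ and $ck/\delta\leq2^k$. Extend $s'$ to a node $t\in X^{k-1}$, and choose $\alpha^w\in X''\cap[t^\frown(w,0)]$ for every $w\in W_k$.

Let $\kappa_w$ be the distribution of the cube of level $n_k$ containing $g_0(\zeta)$, when $\zeta$ is distributed according to $\lambda_{\alpha^w}$ conditioned on $O$. Hypothesis (a) of Lemma \ref{box} holds with $U=U_k$, by (\ref{fro}).

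To check (b), let $n$ be the midpoint of the $j$th window in part (2) of stage $k$, and let $b$ be the number of free positions before that window. If $w_j=0$, then $h_{\alpha^w}(n)=2^{-b}$. So at most $k2^b$ cubes of level $n$ are not $\alpha^w$-light. Let $A_{w,j}$ be the set of their subcubes of level $n_k$. Then $\kappa_w(A_{w,j})\geq1/2$, because $\alpha^w\in X''$. If $w'_j=N_k$, then $h_{\alpha^{w'}}(n)=2^{-b-\ell_k}$, and therefore
\[
\kappa_{w'}(A_{w,j})\leq k2^b\,\frac c\delta\,2^{-b-\ell_k}\leq2^{k-\ell_k}.
\]
Every cube in $\supp\kappa_w$ meets $g(V\cap f^{-1}(\alpha^w))$, so Lemma \ref{box} proves the claim.

\smallskip
\emph{Step 4: choosing the colours.} Fix a non-principal ultrafilter $\mathcal U$ on $\N$. Say that a binary word $\sigma$ is \emph{available} in $V$ if the set of $k$ for which $V$ has a $k$-configuration, with colour extending $\sigma$, belongs to $\mathcal U$. Availability passes to larger sets and to initial segments. By Step 3, every non-empty open set has an available word of each length.

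By the pigeonhole principle and K\"onig's lemma, each $\eta\in Y$ therefore has a sequence $y_\eta\in\{0,1\}^\N$ whose initial segments are available in every neighbourhood of $\eta$. As $y_\eta$ is not a witness, we can choose $p_\eta\in\Bai$ with $(y_\eta|i,p_\eta|i)\in T$ for all $i$.

Say that a pair $(\sigma,\tau)$ of words of length $i$ is \emph{attached} to a non-empty open set $V$ if
\[
\{\eta:y_\eta|i=\sigma,\ p_\eta|i=\tau\}
\]
is non-meagre in every non-empty open subset of $V$. In that case $(\sigma,\tau)\in T$, the word $\sigma$ is available in $V$, and the pair is attached to every non-empty open subset of $V$. The empty pair is attached to $Y$. A pair has countably many extensions by one letter, and any non-meagre set is everywhere non-meagre in some non-empty open set. So if a pair is attached to $V$, then one of these extensions is attached to a non-empty open subset of $V$.

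\smallskip
\emph{Step 5: a gauge outside $J_T$.} We need one more operation. Suppose that open sets $V_1,\dots,V_m$ all meet $f^{-1}(\alpha)$ for the same $\alpha$. Then they contain cells $\langle s,O_1\rangle,\dots,\langle s,O_m\rangle$ with a common node $s$. Choose distinct extensions $s_1,\dots,s_m$ of $s$, of equal length, using only letters whose $W$-component is zero. This is the purpose of the second component of $X_k$. To \emph{separate} the sets is to replace each $V_j$ by $\langle s_j,O_j\rangle$.

We now apply Section \ref{scheme} to $Y$, choosing integers $k_1<k_2<\cdots$ as we go. At the start of round $i$, each member has an attached pair $(\sigma,\tau)$ of length $i-1$, with $\tau_j\leq k_j$ for $j<i$. Successors inherit these pairs. The round has three parts.
\begin{enumerate}
\item Perform an isolating step, and separate the successors of each member.
\item Shrink the family so that each member $V$ has an attached pair $(\sigma^V,\tau^V)$ of length $i$ extending the inherited one. Let $q_i$ be the number of members.
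\item Using $\mathcal U$, choose $k_i$, larger than all earlier $k_j$ and all the numbers $\tau^V_i$, such that $2^{k_i}\geq4^iq_i$ and each member $V$ has a $k_i$-configuration whose colour $\chi_V$ extends $\sigma^V$. Let $t_V$ and $Q_V$ be its node and box. For each cube $[v]$ counted in the configuration, choose $w\in Q_V$ such that $[v]$ meets $g(V\cap f^{-1}(\alpha^w))$. Replace $V$ by the resulting sets
\[
V\cap f^{-1}[t_V{}^\frown(w,0)]\cap g^{-1}[v],
\]
one for each $v$, with equal weights. Then separate those sets that arise from the same $V$ and the same $w$.
\end{enumerate}
Let $(P,h)$ be the outcome. By Lemma \ref{steps}, $h$ isolates $P$ and
\begin{equation}\label{gain}
h(n_{k_i})\leq2^{-k_i-U_{k_i}}\quad\text{for all }i.
\end{equation}
In particular $h\in I(B)$.

We check that $P$ is good. Distinct codes $\alpha,\alpha'\in P$ come from distinct branches of the tree of members. Consider the refinement at which these branches part. If the two successors are then separated from each other, the first letters at which $\alpha$ and $\alpha'$ differ have the same $W$-component. Otherwise the branches part in (3) of some round $i$, with the same $V$ and different $w$. Then $\alpha$ and $\alpha'$ first differ at stage $k_i$, where both $W$-components lie in $Q_V$. By (\ref{const}), the only words that can cut $P$ are therefore the colours $\chi_V$. For a colour $\chi_V$ from round $i$, we have $(\chi_V|i,\tau^V)=(\sigma^V,\tau^V)\in T$ and $\tau^V_j\leq k_j$ for $j\leq i$. Thus $(k_i)$ satisfies Definition \ref{good}.

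Since $\sum_iq_i2^{-k_i}<1$, there is $y\in\{0,1\}^\N$ that extends none of the colours $\chi_V$. By (\ref{const}), $\rho_{y|k_i}$ is constant on each box $Q_V$ from round $i$. Every code in $P$ extends $t_V{}^\frown(w,0)$ for one of the $q_i$ members $V$ and some $w\in Q_V$. Hence $C_y(P)$ meets at most $q_i2^{U_{k_i}}$ cubes of level $n_{k_i}$. By (\ref{gain}),
\[
M^h(C_y(P))\leq q_i2^{-k_i}\leq4^{-i}\quad\text{for all }i.
\]
Lemma \ref{outside} now gives $h\notin J_T$, which contradicts $I(B)\subseteq J_T$.
\end{proof}

Combining the two propositions gives our second main result.

\begin{theorem}\label{main}
For a tree $T$ on $\{0,1\}\times\N$, the following are equivalent:
\begin{enumerate}
\item $T$ has a witness;
\item $J_T$ is the profile of a Cantor set in $\R$;
\item $J_T$ is the profile of an analytic subset of some $\R^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1 $\Rightarrow$ 2) follows from Proposition \ref{positive} and Lemma \ref{union}, and (2 $\Rightarrow$ 3) is immediate. Since $J_T$ contains every $h_\alpha$, Proposition \ref{negative} gives (3 $\Rightarrow$ 1).
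\end{proof}

In the next statement, a formula speaks about a gauge through the sequence of its values $h(n)$, and may contain a real parameter.

\begin{corollary}\label{complete}
The set of $\bS^0_2$ formulas that define the profile of a closed subset of $\R$ is $\bS^1_2$-complete. The set of indices of such formulas without parameters is a many-one complete $\Sigma^1_2$ subset of $\N$. Both statements remain true with Cantor sets in place of closed sets.
\end{corollary}

\begin{proof}
For compact $C\subseteq\Omega_1$, we have $M^h(C)<1/m$ exactly when, for some $n$, the cubes of level $n$ that meet $C$ have a finite cover of cost less than $1/m$. So the relation $h\in I(C)$ is arithmetical for closed sets $C$. The statement
\[
\exists C\ \forall h\ \big(\phi(h)\leftrightarrow h\in I(C)\big)
\]
is therefore $\Sigma^1_2$, also when $C$ is required to be a Cantor set.

The cubes of level $n$ that meet $C_y$ can be computed from a finite initial segment of $y$. Those that meet $D_F$ can be computed from $F$. Hence the conditions ``$M^h(C_y)<1/m$ for some $y$'' and ``$M^h(D_F)<1/m$'' are $\Sigma^0_1$ in $h$, uniformly in $m$ and $F$. Since badness is decidable from $T$, one fixed $\Sigma^0_2$ formula with parameter $T$ defines $J_T$. Theorem \ref{main} now reduces the set of trees with a witness to the set in question.

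For the statement without parameters, recall that every $\Sigma^1_2$ subset of $\N$ has the form $\{n:T_n\text{ has a witness}\}$ for a uniformly computable sequence of trees $T_n$; see \cite[4A]{Mo}.
\end{proof}

We finish by observing that a simply defined profile may be realized only by complicated closed sets.

\begin{corollary}
There is a $\Sigma^0_2$ formula without parameters that defines the profile of a Cantor set, but not the profile of any closed set with a hyperarithmetic code.
\end{corollary}

\begin{proof}
The class $\Pi^1_1$ is closed under existential quantification over hyperarithmetic reals \cite[4D.3]{Mo}. If the statement were false, Theorem \ref{main} would show that $\{n:T_n\text{ has a witness}\}$ is $\Pi^1_1$ for every uniformly computable sequence of trees. Then every $\Sigma^1_2$ subset of $\N$ would be $\Pi^1_1$, which is not so.
\end{proof}

\end{document}
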